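\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\wtTrop}{wtTrop}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dlog}{dlog}
\def\BC{\mathrm{BC}}
\def\Ber{\mathrm{Ber}}

\begin{document}
\title[Off-diagonal classes and logarithmic forms]{Off-diagonal classes and logarithmic forms in tropical and complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T90; Secondary 14C30, 19D45}
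\keywords{tropical cohomology, superforms, logarithmic differentials, Milnor $K$-theory}

\begin{abstract}
Mikami compared the tropical and the usual Dolbeault cohomology of a smooth complex projective variety. On the diagonal, his map is the cycle class map. We study the rest of the theory.
We determine all bidegrees in which tropical cohomology can be non-zero, and all bidegrees in which the tropical $d'd''$-lemma can fail.
We show that every class has a $d'$-closed representative, so that Mikami's duality theorem holds without this assumption.
Finally, we show that the tropical $K$-ring of any function field of dimension $d$ has minimal relations exactly in degrees $2,\dots,d+1$, and that those of degree $d+1$ produce all holomorphic $d$-forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Itenberg, Katzarkov, Mikhalkin, and Zharkov \cite{IKMZ19} showed that tropical cohomology computes the Hodge numbers of a family with a smooth tropical limit.
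By Jell, Shaw, and Smacka \cite{JSS19}, it is the $d''$-cohomology of superforms.
Superforms also exist on Berkovich spaces \cite{CLD12}, where their cohomology receives cycle classes \cite{Liu20}.

Mikami applied this theory to a single smooth complex projective variety $X$, by giving $\C$ the trivial valuation.
He proved in \cite{Mik20a,Mik20b} that
$$H^{p,q}_{\Trop}(X)\cong H^q(X,\mathscr K_T^p),\qquad H^{p,p}_{\Trop}(X)\cong \CH^p(X)_\Q,$$
where $K_T^*$ is a quotient of rational Milnor $K$-theory, called \emph{tropical $K$-theory}.
In \cite{Mik21}, he identified $K_T^*$ with the $\Q$-algebra generated by the forms $df/f$, and constructed a map
$$\Trop^*\colon H^{p,q}_{\Trop}(X)_\R\to H^{p,q}(X(\C))$$
extending the cycle class map.

Three basic questions remain.
What lies off the diagonal?
How far do superforms behave like forms on a compact K\"ahler manifold?
Does $K_T^*$ have a presentation like that of Milnor $K$-theory?
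In this paper, we give a sharp range of degrees for each of them.

\begin{thm}\label{thm:diamond}
Let $(p,q)\neq(0,0)$, and let $X$ run through the smooth complex projective varieties of dimension $d$.
\begin{enumerate}
\item Unless $1\le q\le p\le d$, we have $H^{p,q}_{\Trop}(X)=0$ for every $X$.
\item If $1\le q\le p\le d$, the dimension of $H^{p,q}_{\Trop}(X)$ has no finite upper bound. If moreover $q\ge2$ or $p=q$, it is uncountable for some $X$.
\end{enumerate}
\end{thm}

\begin{rem}
The content of Theorem \ref{thm:diamond} is (2) for $p>q$.
In bidegree $(2,1)$, the group consists of indecomposable higher Chow cycles, and many examples are known \cite{Col97,MS97}.
Indecomposable cycles in higher degrees have also been constructed, by degenerations and by products with curves; see \cite{dADIKLMP19,RS03}. We borrow both ideas, and our basic cycle resembles the boundary of Beilinson's Eisenstein symbol \cite{Bei86}.
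The additional point here is that the cycles must survive when the whole kernel of $\dlog$ is divided out.
For curves over non-trivially valued fields, the failure of finite dimensionality and of Hodge symmetry was studied by Jell \cite{Jel19}.
\end{rem}

For a space $S$ with superforms, we write $H^{p,q}(S)$ for the $d''$-cohomology. The \emph{Bott--Chern group} $H^{p,q}_{\BC}(S)$ is the quotient of $\Ker d'\cap\Ker d''$ by the image of $d'd''$ in bidegree $(p,q)$.

\begin{thm}\label{thm:BC}
Let $S$ be either the Berkovich space $X^{\Ber}$ of a smooth complex projective variety, or the closure of a unimodular fan in its tropical toric variety. For $a\ge b\geq 0$, we have
$$H^{b,a}_{\BC}(S)\cong H^{a,b}_{\BC}(S)\cong\bigoplus_{j=0}^{b}H^{a+j,b-j}(S),$$
and the natural map $H^{a,b}_{\BC}(S)\to H^{a,b}(S)$ is the projection.
Every tropical Dolbeault class on $S$ has a $d'$-closed representative.
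\end{thm}

The last assertion is the assumption left open in \cite[Remarks 1.8 and 8.9]{Mik21}. Hence \cite[Corollaries 8.7 and 8.8]{Mik21} give the following.

\begin{cor}\label{cor:dual}
For a Sch\"on subvariety $X$ of a smooth projective toric variety, Mikami's weighted tropicalization
$$\wtTrop\colon H_r(X(\C),\C)\to\bigoplus_{p+q=r}H^{\Trop}_{p,q}(\Trop(X),\C)$$
is dual to $\Trop^*$. For every smooth complex projective variety, $\Trop^*$ vanishes in the bidegrees $p\ne q$.
\end{cor}

We say that the \emph{$d'd''$-lemma} holds in bidegree $(a,b)$ if every $(a,b)$-form which is closed for both $d'$ and $d''$, and exact for one of them, lies in the image of $d'd''$.

\begin{cor}\label{cor:ddbar}
The $d'd''$-lemma in bidegree $(a,b)$ holds on $X^{\Ber}$ for all smooth complex projective varieties $X$ if and only if $ab\le1$.
\end{cor}

We turn to the third question. For a finitely generated extension $L/\C$, we put
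$$J^n(L):=\Ker\big(\dlog\colon\textstyle\bigwedge^nL^\times_\Q\to\Omega^n_{L/\C}\big),\qquad R^n(L):=J^n(L)\big/\big(J^{n-1}(L)\wedge L^\times_\Q\big).$$
For $n\ge2$, this $R^n(L)$ is the space of minimal relations of degree $n$ in $K_T^*(L/\C)$, viewed as a quotient of the exterior algebra on $K_T^1(L/\C)$.

\begin{thm}\label{thm:relations}
Let $L$ be the function field of a smooth complex projective variety $X$ of dimension $d\ge1$.
\begin{enumerate}
\item The space $R^n(L)$ has uncountable dimension for $2\le n\le d+1$, and is zero for $n>d+1$.
\item Differentiation of relations gives a natural $\C$-linear surjection
$$R^{d+1}(L)\otimes_\Q\Der(\C)\to H^0(X,\Omega_X^d).$$
\end{enumerate}
\end{thm}

\begin{rem}
In characteristic $l>0$, the $\mathbb F_l$-algebra of absolute logarithmic forms is defined by the Steinberg relations, by Bloch--Kato and Gabber \cite{BK86}. This analogy is drawn in \cite[Remark 1.2]{Mik21}.
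By (1), relations of degree at most $d$ never suffice for $K_T^*(L/\C)$, even when $X=\P^d$.
By (2), the holomorphic $d$-forms, which $\Trop^*$ does not reach, all arise from tropical relations.
The use of derivations of the ground field follows the infinitesimal study of regulators in \cite{Asa00,GG02}.
\end{rem}

\begin{rem}
We obtain no new case of the Hodge conjecture. We also do not know whether $H^{p,1}_{\Trop}(X)$ can be infinite-dimensional for a single $X$ when $p\ge3$.
\end{rem}

The proofs rest on Rost's cycle complexes, Mumford's theorem on zero-cycles, and Deligne's splitting of mixed Hodge structures.

This paper is organized as follows.
Section \ref{sec:notation} contains notation, and Section \ref{sec:recall} collects the results that we use.
In Section \ref{sec:BC}, we prove Theorem \ref{thm:BC}.
In Section \ref{sec:classes}, we construct off-diagonal classes and prove Theorem \ref{thm:diamond} and Corollary \ref{cor:ddbar}.
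In Section \ref{sec:relations}, we prove Theorem \ref{thm:relations}.

\section{Notation and terminology}\label{sec:notation}
\begin{itemize}
\item Varieties are irreducible, and ground fields carry the trivial valuation.
\item $M_\Q:=M\otimes\Q$ for an abelian group $M$. Exterior powers of $L^\times_\Q$ are taken over $\Q$.
\item $H^{p,q}_{\Trop}$: tropical cohomology with rational coefficients.
\item $\{f_1,\dots,f_n\}$: a symbol in rational Milnor $K$-theory or in tropical $K$-theory.
\item $\dlog(f_1\wedge\dots\wedge f_n):=\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_n}{f_n}$.
\item $\Der(\C)$: the complex vector space of all derivations $\C\to\C$.
\item $X^{(q)}$: the set of points of codimension $q$ of $X$.
\end{itemize}

\section{Superforms, tropical $K$-groups, and logarithmic forms}\label{sec:recall}
In this section, we recall known results and deduce the vanishing part of Theorem \ref{thm:diamond}.

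\subsection{Tropical $K$-groups}\label{subsec:K}
By \cite[Section 5]{Mik20a}, the groups $K_T^*(L/\C)$ form a cycle module in the sense of Rost \cite{Ros96}, which is a quotient of rational Milnor $K$-theory.
By \cite[Proposition 1.1]{Mik21}, the map
\begin{equation}\label{eq:dlog}
\dlog\colon K_T^n(L/\C)\to\Omega^n_{L/\C}
\end{equation}
is well defined and injective. In particular, $K_T^0=\Q$ and $K_T^1=(L^\times/\C^\times)_\Q$.

Let $Z$ be a localization of a scheme of finite type over $\C$. Its \emph{cycle complex} is
$$C(Z):=\bigoplus_{z\in Z}K_T^*(\C(z)/\C),$$
with the differential $\partial$ given by residues. We write $C^M(Z)$ for the same construction with rational Milnor $K$-groups.
The following operations commute with $\partial$ up to sign \cite[Sections 3 and 4]{Ros96}:
\begin{itemize}
\item restriction to a localization, and proper push-forward;
\item multiplication by the symbol of a unit on $Z$;
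\item the boundary map $C(Z\setminus Z_0)\to C(Z_0)$ of a closed subscheme $Z_0\subset Z$.
\end{itemize}

For a smooth quasi-projective variety $X$, the group $H^{p,q}_{\Trop}(X)$ is the $q$-th cohomology of
\begin{equation}\label{eq:Gersten}
\cdots\to\bigoplus_{x\in X^{(q)}}K_T^{p-q}(\C(x)/\C)\to\bigoplus_{x\in X^{(q+1)}}K_T^{p-q-1}(\C(x)/\C)\to\cdots
\end{equation}
(\cite[Corollary 5.9]{Mik20a} and \cite[Theorem 1.3]{Mik20b}).
These statements depend only on the abstract ground field. So they hold with $\C$ replaced by any field isomorphic to it.

\subsection{Superforms}\label{subsec:superforms}
Let $S$ be as in Theorem \ref{thm:BC}. The sheaves $\mathscr A^{p,q}$ of superforms are fine, and $d'$ and $d''$ anticommute.
Exchanging $d'x$ and $d''x$ gives isomorphisms $\mathscr A^{p,q}\cong\mathscr A^{q,p}$ which exchange the two differentials up to sign.

The complex $(\mathscr A^{p,*},d'')$ is a resolution of a sheaf $\mathscr F^p$ \cite{Jel16,JSS19}.
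Sections of $\mathscr F^p$ have locally constant coefficients on each polyhedron of a chart, so $d'\mathscr F^p=0$.
We have $H^{p,q}(X^{\Ber})=H^{p,q}_{\Trop}(X)\otimes\R$ \cite{Mik20b}.
Finally,
\begin{equation}\label{eq:upper}
H^{p,q}(S)=0\qquad(q>p).
\end{equation}
For $X^{\Ber}$ this follows from \eqref{eq:Gersten}. For fans it is due to Amini and Piquerez \cite{AP21}.

\subsection{Logarithmic forms}\label{subsec:log}
Let $X$ be smooth and projective, $B\subset X$ a simple normal crossing divisor, and $U:=X\setminus B$.
By \cite{Del71}, global forms with logarithmic poles along $B$ are closed, and taking cohomology classes gives an isomorphism
$$H^0(X,\Omega^n(\log B))\cong F^nH^n(U,\C)=\bigoplus_{b=0}^nI^{n,b}.$$
Here $I^{a,b}$ is Deligne's splitting \cite[Section 3.1]{PS08}. It is compatible with pull-backs and products.
The summand $I^{n,0}$ is $H^0(X,\Omega^n)$.
For a unit $f$ on $U$, we have $\dlog f\in I^{1,1}$, since this form is pulled back from $\mathbb G_m$.

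\begin{proof}[Proof of Theorem \ref{thm:diamond} (1)]
If $q>p$, the $q$-th term of \eqref{eq:Gersten} is zero. If $p>d$, it is zero by \eqref{eq:dlog}, because $\C(x)$ has transcendence degree $d-q<p-q$.

Let $q=0<p$. An element of $H^{p,0}_{\Trop}(X)$ is a logarithmic form lying in $I^{p,p}$. Its residues along all prime divisors of $X$ vanish, so it is holomorphic and also lies in $I^{p,0}$. Hence it is zero. (This case is also in \cite[Lemma 2.4]{Rov26}.)
\end{proof}

\section{Closed representatives}\label{sec:BC}
In this section, we prove Theorem \ref{thm:BC} by a zigzag argument of the kind familiar from the theory of double complexes \cite{Ste21}.

Put $A^{p,q}:=\Gamma(S,\mathscr A^{p,q})$. Let $F^a:=\bigoplus_{p\ge a}A^{p,*}$, with the differential $d=d'+d''$ and the grading by total degree.
Since $d'\mathscr F^p=0$, the inclusion
$$\bigoplus_{p\ge a}\mathscr F^p[-p]\to\Big(\bigoplus_{p\ge a}\mathscr A^{p,*},d\Big)$$
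is a map of complexes. It is a quasi-isomorphism, as one sees by filtering by $p$. Therefore
\begin{equation}\label{eq:F}
H^{a+b}(F^a)\cong\bigoplus_{j=0}^bH^{a+j,b-j}(S).
\end{equation}
The projection to $H^{a,b}(S)$ takes the component of bidegree $(a,b)$.

By \eqref{eq:upper} and the symmetry between $d'$ and $d''$, we also have:
\begin{equation}\label{eq:exact}
\text{every $d'$-closed form in $A^{i,j}$ with $i>j$ is $d'$-exact.}
\end{equation}

\begin{lem}\label{lem:pure}
Let $a\ge b$, and let $\eta\in F^a$ have total degree $a+b$. Assume that $d\eta\in A^{a,b+1}$. Then $\eta-d\theta\in A^{a,b}$ for some $\theta\in F^a$.
\end{lem}
\begin{proof}
Let $\eta^{i,j}$ be the non-zero component of $\eta$ with the largest $i$, and suppose that $i>a$.
The component of $d\eta$ of bidegree $(i+1,j)$ is $d'\eta^{i,j}$, so $d'\eta^{i,j}=0$.
Since $i>a\ge b>j$, we have $\eta^{i,j}=d'\theta$ for some $\theta\in A^{i-1,j}\subset F^a$, by \eqref{eq:exact}.
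Replacing $\eta$ by $\eta-d\theta$ lowers $i$ and does not change $d\eta$. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BC}]
The first isomorphism comes from the symmetry between $d'$ and $d''$.
For $\theta\in A^{a-1,b-1}$, we have $d'\theta\in F^a$ and $d'd''\theta=-d(d'\theta)$. Hence there is a natural map
$$H^{a,b}_{\BC}(S)\to H^{a+b}(F^a).$$
It is surjective by Lemma \ref{lem:pure}.

Suppose that $\omega\in A^{a,b}$ equals $d\eta$ with $\eta\in F^a$.
By Lemma \ref{lem:pure} for $(a,b-1)$, we may assume that $\eta\in A^{a,b-1}$.
Then $d'\eta=0$ and $d''\eta=\omega$.
By \eqref{eq:exact}, $\eta=d'\theta$, so $\omega=d''d'\theta$.
Thus the map is injective, and \eqref{eq:F} gives the second isomorphism.

In particular, $H^{a,b}_{\BC}(S)\to H^{a,b}(S)$ is surjective for $a\ge b$. For $a<b$, its target is zero by \eqref{eq:upper}.
\end{proof}

The tropicalization of a Sch\"on subvariety is the closure of a unimodular fan. So Corollary \ref{cor:dual} follows.

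\section{Construction of off-diagonal classes}\label{sec:classes}
In this section, we attach off-diagonal tropical classes to algebraic cycles, and detect them by specialization.

\subsection{The basic cycles}
Fix $n\ge2$. Let $\Gamma$ be a smooth complex projective curve and $O\in\Gamma$ a point. Put $\Gamma^\circ:=\Gamma\setminus\{O\}$.
Let $u$ be a non-constant regular function on $\Gamma^\circ$ whose zeros $P_1,\dots,P_e$ are simple.
Let $K:=\C(\epsilon)$, and let $k$ be an algebraic closure of $K$. As an abstract field, $k$ is isomorphic to $\C$.
We define $V\subset(\A^n\times\Gamma^\circ)_K$ by
\begin{equation}\label{eq:V}
\prod_{i=1}^nx_i(1-x_i)=\epsilon u .
\end{equation}
We put
$$c:=\prod_{i=2}^nx_i(1-x_i),\qquad y_i:=\frac{x_i}{1-x_i}.$$

\begin{lem}
The scheme $V_k$ is a smooth variety of dimension $n$.
\end{lem}
\begin{proof}
At a singular point we have $du=0$, so the value of $u$ lies in $\C^\times$.
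The left side of \eqref{eq:V} is then non-zero and has a critical point there. Hence all $x_i=1/2$ and $\epsilon u=4^{-n}$, which is impossible.

The equation reads $cx_1^2-cx_1+\epsilon u=0$. Its coefficients do not vanish along a common divisor of $\A^{n-1}\times\Gamma^\circ$. Its discriminant $c(c-4\epsilon u)$ has a simple zero along $x_2=0$, so it is not a square. Hence $V_k$ is irreducible.
\end{proof}

Let $W$ be a smooth projective compactification of $V_k$.
Let $\square\subset\A^n$ be the union of the $2n$ hyperplanes $x_i=0$ and $x_i=1$.
The chain $\partial\{y_1,\dots,y_n\}$ is a cocycle supported on $\square$.
Its component on $x_i=0$ or $x_i=1$ is $\pm\{y_1,\dots,\widehat{y_i},\dots,y_n\}$.
Let $\xi_j\in C^M(V)$ be its push-forward under the closed immersion $\square_K\times\{P_j\}\to V$.

\begin{lem}
The chain $\xi_j$ is also a cocycle on $W$.
\end{lem}
\begin{proof}
Let $H\cong\A^{n-1}_k$ be a component of $\square_k\times\{P_j\}$.
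Let $v$ be a divisorial valuation of $k(H)$ whose center in $W$ is not in $V_k$.
Then $v(x_l)<0$ for one of the coordinates $x_l$ of $H$. So $y_l$ is a unit at $v$ with residue $-1$.
Since $\{-1\}=0$ rationally, the residue at $v$ of a symbol containing $y_l$ is zero.
\end{proof}

Let $Y$ be a smooth complex projective variety and $z$ a cycle of codimension $r$ on $Y$.
The external product $\xi_j\times z$ defines a class in $H^{n+r,1+r}_{\Trop}(W\times_kY_k)$. Here tropical cohomology is taken over the ground field $k$.

\subsection{Specialization}

\begin{prp}\label{prp:special}
Let $z_1,\dots,z_e$ be cycles of codimension $r$ on $Y$ with rational coefficients. If the class of $\zeta:=\sum_j\xi_j\times z_j$ in $H^{n+r,1+r}_{\Trop}(W\times_kY_k)$ is zero, then
$$\sum_jP_j\times z_j=0\quad\text{in }\CH^{r+1}(\Gamma^\circ\times Y)_\Q .$$
\end{prp}
\begin{proof}
We first pass from the ground field $k$ to the ground field $\C$. Products below are taken over $\C$.

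By \eqref{eq:dlog} and \eqref{eq:Gersten} over $k$, there is $\eta\in C^M(V_k\times Y)$ such that every component of $\zeta-\partial\eta$ is killed by $\dlog$ relative to $k$.
The chain $\eta$ is defined over a finite extension $K'$ of $K$.
Differentials commute with algebraic field extensions in characteristic zero. So every component of $\zeta-\partial\eta\in C^M(V_{K'}\times Y)$ is killed by $\dlog$ relative to $K$.

For a field $E\supset K$, the kernel of $\Omega^*_{E/\C}\to\Omega^*_{E/K}$ is the ideal generated by $d\epsilon$.
Hence every component of $\{\epsilon\}\cdot(\zeta-\partial\eta)$ is killed by $\dlog$ relative to $\C$.
By \eqref{eq:dlog}, the chain $\{\epsilon\}\cdot\zeta$ is a boundary in $C(V_{K'}\times Y)$.
We push forward and divide by $[K':K]$, and find that
\begin{equation}\label{eq:boundary}
\{\epsilon\}\cdot\zeta\ \text{ is a boundary in }C(V\times Y).
\end{equation}

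Next, we specialize $\epsilon$ to $0$.
Put $F:=\C(x_2,\dots,x_n)$ and $R:=F[\epsilon]_{(\epsilon)}$. Note that $c\in F^\times$.
Let $Z\subset(\A^1\times\Gamma^\circ)_R$ be defined by
$$c\,s(1-\epsilon s)=u,$$
where $s$ is the coordinate of $\A^1$.
The substitution $x_1=\epsilon s$ identifies the generic fiber of $Z$ with a localization of $V$.
The special fiber is given by $s=u/c$, so it is $\Gamma^\circ_F$.

Put $\theta:=\{y_2,\dots,y_n\}\in K_T^{n-1}(F/\C)$.
The restriction of $\xi_j$ to the generic fiber has two components: $\theta$ at the point $(0,P_j)$, and $-\theta$ at the point $(1/\epsilon,P_j)$.
The closure of the first point is a section of $Z$ over $R$. The closure of the second does not meet the special fiber.
Thus the boundary map of the special fiber of $Z\times Y$ sends $\{\epsilon\}\cdot\zeta$ to
\begin{equation}\label{eq:theta}
\theta\cdot\sum_jP_j\times z_j\ \in C\big((\Gamma^\circ\times Y)_F\big).
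\end{equation}
By \eqref{eq:boundary}, this chain is a boundary.

Finally, for $i=2,\dots,n$ in turn, we apply the boundary map of the special fiber of $\Gamma^\circ\times Y$ over the discrete valuation ring $\C(x_{i+1},\dots,x_n)[x_i]_{(x_i)}$.
Since $y_i$ is a uniformizer of this ring, each step removes $y_i$ from the symbol in \eqref{eq:theta}.
We conclude that $\sum_jP_j\times z_j$ is a boundary in $C(\Gamma^\circ\times Y)$.
The differential from $K_T^1$ to $K_T^0$ takes divisors of functions, so this cycle is rationally equivalent to zero.
\end{proof}

\subsection{Non-vanishing}
Let $\Gamma$ now be an elliptic curve defined over $\overline\Q$, with origin $O$.
We call a family of points of $\Gamma(\C)$ \emph{independent} if any $m$ distinct members form a point of $\Gamma^m$ which is generic over $\overline\Q$.
There are uncountable independent families.
The next lemma is a standard consequence of Mumford's theorem.

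\begin{lem}\label{lem:Mumford}
If $P,Q_1,\dots,Q_m$ are independent, then the cycles $P\times([Q_i]-[O])$ are linearly independent in $\CH^2(\Gamma^\circ\times\Gamma)_\Q$.
\end{lem}
\begin{proof}
Let $z=\sum_ia_i([Q_i]-[O])$, and suppose that $P\times z$ vanishes on $\Gamma^\circ\times\Gamma$.
Then $P\times z=O\times z'$ in $\CH^2(\Gamma^2)_\Q$ for some $z'$.
Projecting to the second factor gives $z'=z$. Hence $([P]-[O])\times z=0$.

This relation holds at a generic point of $\Gamma^{m+1}$, so by specialization it holds at every point.
A family of zero-cycles that are trivial in $\CH_0\otimes\Q$ acts as zero on holomorphic forms (\cite{Mum68}; see \cite[Chapter 10]{Voi03}).
Let $\omega\neq0$ be a holomorphic $1$-form on $\Gamma$. Our family sends $\omega\boxtimes\omega$ to the form $\sum_ia_i\,\mathrm{pr}_0^*\omega\wedge\mathrm{pr}_i^*\omega$ on $\Gamma^{m+1}$. Hence all $a_i=0$.
\end{proof}

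\begin{proof}[Proof of Theorem \ref{thm:diamond} (2)]
For $p=q$, the group $\CH^p(\Gamma\times\P^{d-1})_\Q$ contains $\Gamma(\C)_\Q$, which has uncountable dimension.

Let $p>q$, and put $n:=p-q+1$.
For any $e\ge2$, choose independent points $P_1,\dots,P_{e-1}$, and let $P_e$ be minus their sum.
These $e$ points are distinct and different from $O$.
Choose $u$ with divisor $\sum_j[P_j]-e[O]$, and form $W$ as above.
Since $k\cong\C$, it suffices to give examples over $k$.

Suppose that $q=1$, and take $Y=\P^{d-p}$.
The points $P_1,\dots,P_{e-1}$ are linearly independent in $\CH^1(\Gamma^\circ)_\Q=\Gamma(\C)_\Q$.
By Proposition \ref{prp:special}, the classes $\xi_j\times[Y]$ with $j<e$ are linearly independent. So
$$\dim H^{p,1}_{\Trop}(W\times_kY_k)\ge e-1 .$$

Suppose that $q\ge2$, and take $Y=\Gamma\times\P^{d-p+q-2}$.
Let $\Lambda$ be a linear subspace of codimension $q-2$ in the second factor.
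Choose uncountably many points $Q_\lambda$ which, together with $P_1$, are independent.
By Proposition \ref{prp:special}, Lemma \ref{lem:Mumford}, and the projective bundle formula, the classes
$$\xi_1\times([Q_\lambda]-[O])\times\Lambda\ \in H^{p,q}_{\Trop}(W\times_kY_k)$$
are linearly independent. In both cases, $W\times_kY_k$ has dimension $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ddbar}]
By symmetry, we may assume that $a\ge b$.

Suppose that $a>b$. By \eqref{eq:exact}, the $d'd''$-lemma is equivalent to $H^{a,b}_{\BC}(X^{\Ber})=0$.
By Theorems \ref{thm:diamond} and \ref{thm:BC}, this holds for all $X$ exactly when $b=0$.

Suppose that $a=b$. Then the lemma is equivalent to the injectivity of $H^{a,a}_{\BC}\to H^{a,a}$.
By Theorem \ref{thm:BC}, this means that $H^{a+j,a-j}_{\Trop}(X)=0$ for $1\le j\le a$.
By Theorem \ref{thm:diamond}, this holds for all $X$ exactly when $a\le1$.
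\end{proof}

\section{Relations among logarithmic forms}\label{sec:relations}
In this section, we prove Theorem \ref{thm:relations}. We fix $X$ and $L=\C(X)$, and write $J^n:=J^n(L)$.
An element of $\Omega^n_{L/\C}$ is said to have \emph{logarithmic poles} if it belongs to $H^0(X',\Omega^n(\log B))$ for some smooth projective model $X'$ of $L$ and some simple normal crossing divisor $B$.

\subsection{Derivatives of relations}
Let $\delta\in\Der(\C)$, and let $D$ be a derivation of $L$ extending $\delta$.
We define $\iota_D\colon\bigwedge^{n+1}L^\times_\Q\to\Omega^n_{L/\C}$ by
$$\iota_D(f_0\wedge\dots\wedge f_n):=\sum_{i=0}^n(-1)^i\,\frac{Df_i}{f_i}\,\dlog(f_0\wedge\dots\wedge\widehat{f_i}\wedge\dots\wedge f_n).$$

\begin{lem}\label{lem:derivative}
Let $\xi\in J^{n+1}$.
\begin{enumerate}
\item The form $\delta\xi:=\iota_D\xi$ does not depend on $D$.
\item It has logarithmic poles.
\item For $h\in L^\times$, we have $\delta(\xi\wedge h)=\delta\xi\wedge\dlog h$.
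\end{enumerate}
\end{lem}
\begin{proof}
(1) Two extensions differ by a $\C$-linear derivation $D_0$. The form $\iota_{D_0}\xi$ is the contraction of $\dlog\xi=0$ with $D_0$.

(2) Choose $X'$ and $B$ so that all entries of $\xi$ are units on $X'\setminus B$.
Since $\Omega^n(\log B)$ is locally free, it suffices to work in the local ring $\mathcal O$ of a prime divisor of $X'$.
Choose a uniformizer $t_1$, and lifts $t_2,\dots,t_d$ of a transcendence basis of the residue field.
Then $\mathcal O$ is essentially \'etale over $\C[t_1,\dots,t_d]$. So $\delta$ extends to a derivation $D$ of $\mathcal O$ with all $Dt_i=0$.
For this $D$, we have $Df/f\in\mathcal O$ for every $f\in L^\times$. The assertion now follows from (1).

(3) We have $\iota_D(\xi\wedge h)=\iota_D\xi\wedge\dlog h\pm\frac{Dh}{h}\dlog\xi$, and $\dlog\xi=0$.
\end{proof}

We call a form \emph{decomposable} if it is a finite sum $\sum_i\alpha_i\wedge\dlog h_i$, where $h_i\in L^\times$ and the $\alpha_i$ have logarithmic poles.
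By Lemma \ref{lem:derivative},
\begin{equation}\label{eq:decomposable}
\delta\xi\ \text{ is decomposable for every }\xi\in J^n\wedge L^\times_\Q .
\end{equation}

\subsection{Minimal relations in every degree}
Let $2\le n\le d$, and choose algebraically independent $x_1,\dots,x_n\in L$.
After blowing up $X$, they define a surjective morphism $\pi\colon X\to T:=(\P^1)^n$.
For a Laurent polynomial
$$P=\sum_{a\in\{-1,0,1\}^n}c_ax^a,$$
we put $\omega_P:=P^{-1}\dlog(x_1\wedge\dots\wedge x_n)$.
Let $Z_P\subset T$ be the divisor of multidegree $(2,\dots,2)$ defined by $x_1\cdots x_nP$.
We call $P$ \emph{general} if the schemes $Z_P$ and $\pi^{-1}(Z_P)$ are smooth and irreducible.
Since $n\ge2$, Bertini's theorem shows that this holds on a dense open set of coefficients.

\begin{prp}\label{prp:indecomposable}
If $P$ is general, then $\pi^*\omega_P$ is not decomposable.
\end{prp}
\begin{proof}
The form $\omega_P$ has a simple pole along $Z_P$ and no other pole on $T$.
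The weights of $H^n(T\setminus Z_P)$ are at most $n+1$, and $H^0(T,\Omega^n)=0$.
Hence $\omega_P\in I^{n,1}$.

Suppose that $\pi^*\omega_P=\sum_i\alpha_i\wedge\dlog h_i$.
We apply Subsection \ref{subsec:log} on a sufficiently small open subset of $X$, and take components in $I^{n,1}$.
Since $\dlog h_i\in I^{1,1}$, we may replace each $\alpha_i$ by its component in $I^{n-1,0}$. Thus we may assume that the $\alpha_i$ are holomorphic on $X$.

Put $Z:=\pi^{-1}(Z_P)$, and let $\beta$ be the residue of $\pi^*\omega_P$ along $Z$.
It is the pull-back of the residue of $\omega_P$, so it is a non-zero holomorphic $(n-1)$-form on $Z$.
Taking residues in the decomposition gives $\beta=\alpha|_Z$, where $\alpha=\pm\sum_i\mathrm{ord}_Z(h_i)\alpha_i$ is holomorphic on $X$.

On the other hand, $\beta$ is the residue of a class in $H^n(X\setminus Z,\C)$, so its Gysin image in $H^{n+1}(X,\C)$ is zero.
For a K\"ahler form $\kappa$ on $X$, we obtain
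$$\int_Z\beta\wedge\overline\beta\wedge\kappa^{d-n}=\int_Z\beta\wedge\overline\alpha\wedge\kappa^{d-n}=0 .$$
This forces $\beta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations} (1)]
For $m>d$ we have $J^m=\bigwedge^mL^\times_\Q$. Hence $R^{m+1}(L)=0$.

Since $J^1=\C^\times_\Q$, the space $R^2(L)$ is contained in $\bigwedge^2(L^\times/\C^\times)_\Q$.
For a non-constant $x\in L$, it contains the elements $x\wedge(x-c)$ with $c\in\C^\times$. These are linearly independent.

It remains to treat $R^{n+1}(L)$ for $2\le n\le d$.
Choose uncountably many Laurent polynomials $P_\lambda$ as above, such that all their coefficients together are algebraically independent over a countable field of definition of $\pi$.
Each $P_\lambda$ is general. We put
$$\xi_\lambda:=P_\lambda\wedge x_1\wedge\dots\wedge x_n .$$
Its entries lie in a field of transcendence degree $n$, so $\xi_\lambda\in J^{n+1}$.

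Suppose that a finite sum $\sum_\lambda a_\lambda\xi_\lambda$ lies in $J^n\wedge L^\times_\Q$, and fix an index $\mu$.
Choose $\delta\in\Der(\C)$ sending the constant coefficient of $P_\mu$ to $1$, and all other coefficients of all the $P_\lambda$ to $0$.
Extend it to a derivation $D$ of $L$ with all $Dx_i=0$. Then
$$\delta\Big(\sum_\lambda a_\lambda\xi_\lambda\Big)=a_\mu\,\pi^*\omega_{P_\mu}.$$
By \eqref{eq:decomposable} and Proposition \ref{prp:indecomposable}, we get $a_\mu=0$.
Hence the $\xi_\lambda$ are linearly independent in $R^{n+1}(L)$.
\end{proof}

\subsection{Holomorphic forms}
Let $\omega$ be a $d$-form with logarithmic poles, and let $\eta\in H^0(X,\Omega^d)$.
In coordinates in which $B$ is $z_1\cdots z_r=0$, the coefficient of $\omega\wedge\overline\eta$ is $O(|z_1\cdots z_r|^{-1})$. So $\int_X\omega\wedge\overline\eta$ converges absolutely.

\begin{lem}\label{lem:Stokes}
If $\omega$ is decomposable, then $\int_X\omega\wedge\overline\eta=0$.
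\end{lem}
\begin{proof}
We may assume that $\omega=\dlog h\wedge\alpha$, where $\alpha\in H^0(X',\Omega^{d-1}(\log B))$ and $h$ is a unit outside $B$.
The forms $\alpha$ and $\overline\eta$ are closed, and $\overline\eta$ has type $(0,d)$. Hence, outside $B$,
$$\omega\wedge\overline\eta=d\big(\log|h|^2\,\alpha\wedge\overline\eta\big).$$

Let $s_i$ be sections defining the components of $B$, and choose smooth Hermitian norms.
Let $\chi$ be a smooth function on $\R$ which is $0$ near $0$ and $1$ on $[1,\infty)$. Put $\chi_t:=\prod_i\chi(\|s_i\|/t)$.
By Stokes' theorem,
$$\int\chi_t\,\omega\wedge\overline\eta=-\int\log|h|^2\,\partial\chi_t\wedge\alpha\wedge\overline\eta .$$
In a local basis of $\Omega^1(\log B)$, the coefficients of $\partial\chi_t$ are bounded independently of $t$.
So the integrand on the right is dominated by a constant times $\big|\log|h|\big|\cdot|z_1\cdots z_r|^{-1}$, which is locally integrable.
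Outside $B$, the integrand tends to $0$ pointwise as $t\to0$. Dominated convergence gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations} (2)]
For $\xi\in J^{d+1}$ and $\delta\in\Der(\C)$, let $\rho(\xi\otimes\delta)$ be the unique holomorphic $d$-form such that
$$\int_X\rho(\xi\otimes\delta)\wedge\overline\eta=\int_X\delta\xi\wedge\overline\eta\qquad\text{for all }\eta\in H^0(X,\Omega^d).$$
By \eqref{eq:decomposable} and Lemma \ref{lem:Stokes}, this defines a $\C$-linear map $\rho$ on $R^{d+1}(L)\otimes_\Q\Der(\C)$.

Suppose that $\rho$ is not surjective. Choose $\eta\ne0$ orthogonal to its image.
Let $x_1,\dots,x_d$ be a transcendence basis of $L/\C$, and define $f\in L^\times$ by
$$\dlog(x_1\wedge\dots\wedge x_d)=f\eta .$$
Let $k_0\subset\C$ be a countable algebraically closed field over which $X$, $f$, and the $x_i$ are defined.

For $c\in\C\setminus k_0$, choose $\delta\in\Der(\C)$ with $\delta|_{k_0}=0$ and $\delta c=1$.
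It extends to a derivation of $L$ which kills $f$ and the $x_i$.
For $\xi=(f-c)\wedge x_1\wedge\dots\wedge x_d$, we get $\delta\xi=-f\eta/(f-c)$. Hence
\begin{equation}\label{eq:Cauchy}
\int_X\frac{f}{f-c}\,\eta\wedge\overline\eta=0\qquad(c\in\C\setminus k_0).
\end{equation}

Let $\mu$ be the push-forward under $f$ of the positive measure $i^{d^2}\eta\wedge\overline\eta$. It is a non-zero measure on $\C$ with $\mu(\{0\})=0$.
The complex measure $z\mu$ is finite, since $f\eta$ has logarithmic poles.
By \eqref{eq:Cauchy}, its Cauchy transform vanishes almost everywhere.
Applying $\partial/\partial\overline c$ in the sense of distributions gives $z\mu=0$. Hence $\mu=0$, a contradiction.
\end{proof}

\end{document}
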